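\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fr}{\mathfrak{r}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fv}{\mathfrak{v}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bP}{\mathbf{P}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ric}{Ric}

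\begin{document}
\title[Classification of g.o.~Finsler spaces with the (FP) condition]{The classification of geodesic orbit Finsler spaces with $\mathrm{Ric}\geq0$ and the (FP) condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A Finsler space satisfies the (FP) condition when each tangent plane has positive flag curvature for some flag pole. M.~Xu proved that a geodesic orbit (g.o.) Finsler space with $K\geq0$ and the (FP) condition is compact and satisfies a rank inequality. We show that $K\geq0$ can be weakened to $\mathrm{Ric}\geq0$, and can be omitted if the dimension is even or the metric is reversible. We then determine exactly which spaces occur. They are the positively curved normal homogeneous spaces, the homogeneous contact circle bundles over flag manifolds, three further infinite families, and $SO(10)/(Spin(7)\times SO(2))$. In particular, the three Wallach spaces carry no g.o.~Finsler metric with the (FP) condition.
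\smallskip

\textbf{Mathematics Subject Classification}: 22E46, 53C22, 53C30, 53C60.

\textbf{Key words}: flag curvature, geodesic orbit Finsler space, homogeneous contact manifold, Ricci scalar, (FP) condition
\end{abstract}

\maketitle

\section{Introduction}

A Riemannian or Finsler manifold is a {\it geodesic orbit space}, or {\it g.o.~space}, when all its geodesics are orbits of one-parameter groups of isometries. It is {\it $G$-g.o.} when these groups can be chosen in $G$. The Riemannian notion is due to O.~Kowalski and L.~Vanhecke \cite{KV}, and the Finsler one to Z.~Yan and S.~Deng \cite{YD}. The basic examples are the normal homogeneous spaces \cite{Be,XD1}.

A Finsler space satisfies the {\it (FP) condition} if every tangent plane $\bP$ contains a vector $y\neq0$ with positive flag curvature $K(y,\bP)$. M.~Xu and S.~Deng \cite{XD2} introduced this condition. They found homogeneous examples with $K\geq0$ on circle bundles over compact Hermitian symmetric spaces. They also asked whether a homogeneous space $G/H$ with $K\geq0$ and (FP) is compact and satisfies $\rk\fg\leq\rk\fh+1$ when $\fg$ is compact.

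M.~Xu and L.~Zhang \cite{XZ} confirmed this for normal homogeneous and $\delta$-homogeneous spaces, and classified the even dimensional ones. M.~Xu \cite[Theorem 1.3]{Xu} then proved both properties for all g.o.~spaces with $K\geq0$ and (FP). This is the closest earlier result. It gives no list in odd dimensions, and in even dimensions \cite{Xu} leaves the Wallach spaces $SU(3)/T^2$, $Sp(3)/Sp(1)^3$ and $F_4/Spin(8)$ undecided. So two questions remain.

\begin{question}
How much of the assumption $K\geq0$ is needed for the compactness of a g.o.~space with the (FP) condition?
\end{question}

\begin{question}
Which coset spaces admit g.o.~Finsler metrics with $K\geq0$ and the (FP) condition?
\end{question}

The following two theorems answer them.

\begin{theorem}\label{main1}
Let $(M,F)$ be a connected g.o.~Finsler space with $\dim M>1$ which satisfies the (FP) condition. Suppose that $\Ric\geq0$, or $\dim M$ is even, or $F$ is reversible, or $M$ is compact. Then $M$ is compact, $\pi_1(M)$ is finite, and the universal cover of $M$ is one of the spaces in Theorem \ref{main2}. If $M=G/H$ for a group $G$ of isometries with compact Lie algebra, then $\rk\fg\leq\rk\fh+1$.
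\end{theorem}

The four alternatives cannot all be dropped: the Heisenberg groups carry g.o.~Randers metrics with the (FP) condition (Section \ref{sec-nav}).

Call $G/H$ {\it saturated} if the normalizer of $\fh$ in $\fg$ is the sum of $\fh$ and the center of $\fg$. This is only a normalization of the group. By Lemma \ref{go}(2), a simply connected g.o.~space is saturated when $G$ is its connected isometry group.

\begin{theorem}\label{main2}
Let $G/H$ be an almost effective saturated coset space with $\dim G/H>1$, where $G$ is connected and $H$ is compact and connected. The following statements are equivalent:
\begin{enumerate}
\item $G/H$ admits a $G$-g.o.~Finsler metric with $K\geq0$ and (FP);
\item $G/H$ admits a $G$-g.o.~Finsler metric with $\Ric\geq0$ and (FP);
\item $G/H$ is compact and admits a $G$-g.o.~Finsler metric with (FP);
\item $(\fg,\fh)$ is one of the following pairs.
\end{enumerate}
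\begin{itemize}
\item[(a)] A compact rank one symmetric pair, one of the pairs
\[(G_2,su(3)),\quad (sp(n+1),sp(n)\oplus\R),\quad (so(7),G_2),\quad (so(9),spin(7)),\]
or one of Berger's pairs $(sp(2),su(2))$ and $(su(5),sp(2)\oplus\R)$.
\item[(b)] $\fg=\fg'\oplus\R e$ and $\fh=\{u-\langle z,u\rangle e: u\in\fg',\ [z,u]=0\}$. Here $\fg'$ is compact semi-simple with an invariant inner product, and $z\in\fg'$ has a nonzero component in each simple ideal.
\item[(c)] $(\fg_1\oplus\fg_2,\ \fh_1\oplus\fh_2\oplus\Delta su(2))$, where $\fg_1$ is $su(n)$ or $sp(n)$ with $n\geq2$, and $\fg_2$ is $su(2)$ or $su(3)$. Here $su(2)\subset\fg_j$ belongs to a long root and $\fh_j$ is its centralizer in $\fg_j$.
\item[(d)] $(so(10),spin(7)\oplus so(2))$.
\end{itemize}
\end{theorem}

The spaces in (b) are the homogeneous contact circle bundles over flag manifolds \cite{BW}. They include the examples of \cite{XD2}, and we use the navigation method of that paper with a wind of almost unit length. Class (c) contains the spheres $S^{4n-1}$, Wilking's space \cite{Wi}, and three more infinite families. In (c) and (d) there is no invariant vector field to navigate with, and we perturb the dual norm by a cubic form instead.

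The totally geodesic techniques come from \cite{Xu}. The discussion of roots follows the pattern of \cite{Wa,BB,XD1}, and fixed point sets are used in the spirit of \cite{WZ}. We do not treat homogeneous spaces which are not g.o., and we do not classify the non-compact spaces outside the scope of Theorem \ref{main1}.

Section 2 collects preliminaries, and Section 3 gives obstructions to the (FP) condition. In Section 4 we prove that $\fg$ is compact. We derive the list in Section 5 and construct the metrics in Section 6. Section 7 proves the two theorems and a corollary for even dimensions.

\section{Preliminaries}

\subsection{Flag curvature and the dual norm}

See \cite{BCS,Sh} for the basic notions. Let $F^*$ be the dual norm of $F$ and $L=\frac12(F^*)^2$. On each cotangent space, the Legendre map $\xi\mapsto y=dL(\xi)$ is a diffeomorphism from nonzero covectors to nonzero vectors. Its derivative $d^2L(\xi)$ is the inverse of the fundamental tensor $g_y$. The Riemann curvature $R_y$ is $g_y$-self-adjoint and depends only on the parametrized geodesics. We put
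\[\kappa(\xi,\eta)=g_y(R_yw,w),\qquad y=dL(\xi),\quad w=d^2L(\xi)\eta.\]
For independent $\xi,\eta$, this number has the sign of $K(y,\mathrm{span}\{y,w\})$. We need four known facts.

\begin{itemize}
\item[(F1)] A totally geodesic submanifold has the same flag curvatures as the ambient space \cite{XD1}.
\item[(F2)] If $\pi:M_1\to M_2$ is a Finslerian submersion, i.e., $\pi^*$ preserves dual norms, then $\kappa_{M_1}(\pi^*\xi,\pi^*\eta)\leq\kappa_{M_2}(\xi,\eta)$ \cite{AD}.
\item[(F3)] If $F^*(db)\equiv1$, the integral curves of $\nabla b=dL(db)$ are geodesics, and $F$ and the Riemannian metric $g_{\nabla b}$ have the same $R_{\nabla b}$ \cite[Proposition 6.2.2]{Sh}.
\item[(F4)] Let $W$ be a Killing field of a Riemannian metric with $|W|<1$, and $F$ the Randers metric whose unit vectors are $y=u+W$, $|u|=1$. For $0\neq w\perp u$, $K^F(y,\mathrm{span}\{y,w\})$ equals the sectional curvature of $\mathrm{span}\{u,w\}$ \cite{HM}.
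\end{itemize}

\subsection{Homogeneous geodesics}

Let $G$ be connected, $H$ compact and connected, and $\fg=\fh+\fm$ a reductive decomposition. At $o=eH$, the tangent space of $G/H$ is $\fg/\fh=\fm$ and the cotangent space is $\fh^\perp\subset\fg^*$. When $\fg$ is compact, we use an invariant inner product $\langle\cdot,\cdot\rangle$ to identify $\fg^*=\fg$ and $\fh^\perp=\fm$. Throughout, $T$ is a maximal torus of $H$ with Lie algebra $\ft$. A group as a superscript denotes its fixed vectors.

Let $F$ be $G$-invariant, and $\fg_\xi=\{X\in\fg:\xi([X,\fg])=0\}$. The criterion for homogeneous geodesics \cite[Lemma 3.1]{Xu} says that the geodesic with initial covector $\xi\in\fh^\perp$ is $\exp(tX)o$ if and only if
\begin{equation}\label{crit}
X\in\fg_\xi\quad\text{and}\quad X+\fh=dL(\xi).
\end{equation}
Such an $X$ is called a {\it geodesic vector}.

\begin{lemma}\label{go}
Let $F$ be $G$-g.o.
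\begin{enumerate}
\item $L$ is constant along each smooth curve $\Ad^*(g(t))\xi$ contained in $\fh^\perp$.
\item Each $G$-invariant vector field is a Killing field.
\item If $\fh=0$, then $\fg$ is compact.
\end{enumerate}
\end{lemma}

Statement (1) follows from \eqref{crit} by differentiation. The others are Lemmas 3.2 and 3.3 in \cite{Xu}.

If the pair is {\it symmetric}, i.e., $[\fm,\fm]\subset\fh$, then \eqref{crit} shows that all nonzero $y\in\fm$ are geodesic vectors, for every invariant $F$. So $R_y=-\ad(y)^2$, as in the Riemannian case. In the same way, $R_y=-\frac14\ad(y)^2$ for a bi-invariant metric on a Lie group.

\section{Some obstructions to the (FP) condition}

\subsection{Totally geodesic techniques}

Call $(\fg,\fh)$ {\it admissible} if it comes from a $G$-g.o.~space $G/H$ with the (FP) condition. We allow $\dim G/H\leq1$ and ineffective actions, and we freely divide by ideals of $\fg$ contained in $\fh$. An {\it Abelian plane} is a two dimensional Abelian subalgebra.

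\begin{lemma}[{\cite[Lemmas 3.4 and 3.5]{Xu}}]\label{inherit}
If $(\fg,\fh)$ is admissible, so are $(\fk,\fh)$ for each subalgebra $\fk\supset\fh$, and $(\fg^S,\fh^S)$ for each subgroup $S\subset\Ad(H)$. They correspond to totally geodesic submanifolds.
\end{lemma}

\begin{proof}
A geodesic vector with velocity in $\fk/\fh$ lies in $\fk$. For a velocity in $\fm^S$, the solutions of \eqref{crit} form an $S$-invariant affine space, and averaging over the closure of $S$ gives a solution in $\fg^S$. Now use (F1).
\end{proof}

\begin{lemma}\label{obstruct}
\begin{enumerate}
\item If $[\fm,\fm]\subset\fh$ and $\fm$ contains an Abelian plane, no invariant metric satisfies (FP).
\item The pair of $SU(3)/T^2$ is not admissible.
\item If $(\fg,\fh)$ is admissible, then $\fg^T/\ft$ is $0$, $\R$ or $su(2)$.
\end{enumerate}
\end{lemma}

\begin{proof}
If all nonzero vectors of an Abelian plane $\fc\subset\fm$ are geodesic vectors, then $\exp(\fc)o$ is totally geodesic and locally Minkowskian, so (FP) fails. This proves (1).

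For (2), let $\fc\subset\fm$ be the Cartan subalgebra of circulant matrices in $su(3)$. For regular $\xi\in\fc$ we have $\fg_\xi=\fc$, so $dL(\xi)\in\fc$ by \eqref{crit}. Hence $dL$ restricts to the Legendre map of $L|_\fc$, which maps $\fc$ onto $\fc$. By \eqref{crit}, all nonzero vectors in $\fc$ are geodesic vectors.

For (3), we argue as in \cite[Lemma 5.2]{Xu}. The pair $(\fg^T/\ft,0)$ is admissible. So $\fg^T/\ft$ is compact by Lemma \ref{go}(3), and has no Abelian plane by (1) and Lemma \ref{inherit}.
\end{proof}

\subsection{Invariant one-forms}

The next lemma says that a nonzero invariant one-form is a contact form.

\begin{lemma}\label{contact}
If $(\fg,\fh)$ is admissible and $0\neq\theta\in\fh^\perp$ is fixed by $H$, then $\fg_\theta\cap\ker\theta=\fh$ and $\dim\fg_\theta/\fh=1$.
\end{lemma}

\begin{proof}
We have $\fh\subset\fg_\theta$. By \eqref{crit}, $\theta$ does not vanish on $\fg_\theta$. Passing to $(\fg_\theta,\fh)$, we may assume that $\theta$ is a nonzero character of $\fg$. Take an $H$-invariant decomposition $\fg=\fh+\fm'+\R z$ in which $\fg'=\fh+\fm'$ is the ideal $\ker\theta$. Then $z$ is fixed by $H$, and $(\fm')^T=0$ by Lemma \ref{obstruct}(3).

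Suppose $\fm'\neq0$. Choose a weight $\lambda$ of $T$ on $\fm'$ such that no $k\lambda$ with $k\geq2$ is a weight. Pass to the fixed pair of the kernel of the character $\lambda$. Now the only weights on $\fm'$ are $\pm\lambda$. So some element of $T$ acts on $\fm'$ as $-1$, and $[\fm',\fm']\subset\fh$.

The invariant vector field $Z$ defined by $z$ is Killing and commutes with $\fg'$. So the metric is invariant for the symmetric pair $(\fg'\oplus\R Z,\fh)$. Any nonzero vector of $\fm'$ spans an Abelian plane with $Z$. This contradicts Lemma \ref{obstruct}(1).
\end{proof}

\section{Compactness of $\fg$}

\begin{theorem}\label{compact}
Let $(G/H,F)$ be an almost effective $G$-g.o.~space with the (FP) condition. If $\dim G/H$ is even, or $F$ is reversible, or $\Ric\geq0$, then $\fg$ is compact.
\end{theorem}

\subsection{The nilradical}

The following lemma uses none of the three alternatives.

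\begin{lemma}\label{nil}
The nilradical $\fn$ satisfies $\fn\cap\fh=0$. If $\fn\neq0$, then its center is a line $\R z$ which is central in $\fg$, $[\fn,\fn]\subset\R z$, and the radical $\fr$ is contained in $\ft+\fn$. Either $\fg$ is reductive, or $\fn$ is a Heisenberg algebra.
\end{lemma}

\begin{proof}
For $X\in\fn\cap\fh$, $\ad X$ is nilpotent and semi-simple. So $X$ is central, and $X=0$ by almost effectiveness. For an Abelian ideal $\fa$ the pair $(\fh+\fa,\fh)$ is symmetric, so $\dim\fa\leq1$ by Lemma \ref{obstruct}(1).

Let $\fn\neq0$. Its center is an Abelian ideal, hence a line $\R z$. If $\fn$ had step at least three, the last but one nonzero term of its lower central series would be an Abelian ideal of dimension at least two. So $[\fn,\fn]\subset\R z$, and $\fn$ is $\R z$ or a Heisenberg algebra.

The compact connected group $H$ fixes $z$, so $\fg^T=\ft+\R z$ by Lemma \ref{obstruct}(3). The character by which $\fg=\fg^T+[\ft,\fg]$ acts on $\R z$ therefore vanishes. Finally $\fr=\fr^T+[\ft,\fr]\subset\ft+\fn$. If $\fn=\R z$, then $\fr$ is Abelian, so $\fr=\fn$ is central.
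\end{proof}

\subsection{The even dimensional case and the reversible case}

Suppose $\dim G/H$ is even. Then $\dim\fm^T$ is even, so $\fg^T=\ft$ by Lemma \ref{obstruct}(3). By Lemma \ref{nil}, $\fg$ is semi-simple, and $\ft$ is a compact Cartan subalgebra. If $\alpha$ is a non-compact root, the fixed pair of $\exp(\ker\alpha)$ is $(sl(2,\R),so(2))$. Its invariant metrics are hyperbolic, contrary to (FP). So $\fg$ is compact.

Suppose $F$ is reversible and $\fg$ is not compact. If $\fg$ is reductive, take a Cartan decomposition $\fg=\fk+\fp$ in which $\fk$ contains $\fh$ and the center. Otherwise pass to $(\fh+\fn,\fh)$, put $\fk=\fh+\R z$, and let $\fp$ be an $H$-invariant complement of $\R z$ in $\fn$. In both cases $[\fk,\fp]\subset\fp$ and $[\fp,\fp]\subset\fk$, and for $y\in\fp$ the eigenvalues of $\ad(y)^2|_\fp$ are non-negative.

The algebra $\fg^T$ is compact and $\fp+[\fp,\fp]$ is not, so $T$ has a nonzero weight $\lambda$ on $\fp$. Choose it so that no $k\lambda$ with $k\geq2$ is a weight on $\fp$. Let $S$ be its kernel, and put
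\[\fp'=\fp^S,\qquad \fk'=\fh^S+[\fp',\fp'],\qquad\fg'=\fk'+\fp'.\]
Then $(\fg',\fh^S)$ is admissible and $\dim\fp'\geq2$. Some $\sigma\in T$ acts as $-1$ on $\fp'$, and hence as $1$ on $\fk'/\fh^S$. By reversibility, the reflection $-\sigma$ preserves $F$. So the Legendre map takes the annihilator of $\fk'$ onto $\fp'$.

By Lemma \ref{go}(1), the dual norm on this annihilator is $\fk'$-invariant. Thus there is, locally, a Finslerian submersion onto an invariant metric for the symmetric pair $(\fg',\fk')$. That metric has $R_y=-\ad(y)^2\leq0$. By (F2), every flag contained in $\fp'$ has $K\leq0$, which contradicts (FP).

\subsection{The case $\Ric\geq0$}

We measure lengths with an auxiliary invariant Riemannian metric. All $g_y$ are uniformly equivalent to it.

\begin{lemma}\label{riccati}
On a homogeneous Finsler space with $\Ric\geq0$, let $b$ be a smooth function such that $F^*(db)$ is a positive constant. Let $Y$ be a Killing field with $Yb=0$. Then along each integral curve of $\nabla b$, the function $b$ takes all real values and $Y$ is bounded.
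\end{lemma}

\begin{proof}
Normalize $F^*(db)=1$. The field $\nabla b$ is bounded, hence complete, and $b$ grows with unit speed along it. Let $U$ be the Hessian of $b$ for $g_{\nabla b}$. By (F3), the Riccati equation gives $(\tr U)'+\tr U^2+\Ric(\nabla b)=0$ on the whole line. A nonzero function with $u'\leq-u^2/\dim M$ cannot exist for all time. So $\tr U=0$, and then $U=0$.

The flow of $Y$ preserves $F$ and $b$, so $[Y,\nabla b]=0$. Hence the derivative of $Y$ along $\nabla b$ is $UY=0$, and $Y$ has constant $g_{\nabla b}$-length along the curve.
\end{proof}

Assume that $\Ric\geq0$ and $\fg$ is not compact. Take an $H$-invariant Levi subalgebra $\fs$ \cite{Mo}.

{\bf Case 1:} $\fs$ is not compact.

Then $G$ maps onto a non-compact simple adjoint group $\bar G$. Take an Iwasawa decomposition $\bar G=NAK$ such that $K$ contains the image of $H$. We get an equivariant, hence Lipschitz, map $G/H\to\bar G/K$. Let $\alpha$ be the highest restricted root and $b$ the pull-back of $naK\mapsto\alpha(\log a)$.

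Translated back to $o$, the values of $db$ lie in a single coadjoint $K$-orbit, and this orbit is contained in $\fh^\perp$. So $F^*(db)$ is a positive constant by Lemma \ref{go}(1). Let $Y\in\fg$ project to a nonzero root vector for $\alpha$. Then $Yb=0$. The root vector is fixed by $\Ad(N)$, so its Killing field on $\bar G/K$ has length $ce^{-b}$ with $c>0$. This contradicts Lemma \ref{riccati}.

{\bf Case 2:} $\fs$ is compact.

By Lemma \ref{nil}, $\fn$ is a Heisenberg algebra, with a symplectic form $\omega$ on $V=\fn/\R z$. The subalgebra $\fk=\fs+\fh+\R z$ is compactly imbedded and $\fk+\fn=\fg$. Elements of $\fk\cap\fn$ are central, so $\fg/\R z=(\fk/\R z)\ltimes V$.

Pass to the universal covers of $G$ and $G/H$, and write $G=NK$ accordingly. Then $G$ acts affinely on $V$, and there is an equivariant map $\pi:G/H\to V$ with $\pi(o)=0$. Choose $Y\in\fn$ with nonzero image $x_0\in V$, and put $b=\omega(\pi(\cdot),x_0)$. Then $Yb=0$, and $F^*(db)$ is a positive constant as in Case 1. The value of $Y$ at $nko$, translated back to $o$, is
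\[\Ad(nk)^{-1}Y=\Ad(k)^{-1}Y-b(nko)z.\]
Its length tends to infinity with $|b|$. This contradicts Lemma \ref{riccati} and completes the proof of Theorem \ref{compact}. \qed

\section{Admissible pairs with compact $\fg$}

\begin{theorem}\label{list}
Let $(\fg,\fh)$ be admissible, almost effective and saturated, with $\fg$ compact and $\dim\fm>1$. Then it is one of the pairs (a)--(d).
\end{theorem}

Suppose first that the center of $\fg$ is nonzero. It injects into $\fg/\fh$, so there is an $H$-fixed $\theta\neq0$ in $\fm$. By Lemma \ref{contact}, $\fh$ is the orthogonal complement of $\theta$ in its centralizer. So the center is a line $\R e$, $|e|=1$, which is not orthogonal to $\theta$. Normalizing $\theta=z+e$ with $z\in[\fg,\fg]$, we obtain (b). The condition on $z$ is the almost effectiveness.

From now on $\fg$ is semi-simple, so $\fm^H=0$ by saturation. Extend $\ft$ to a Cartan subalgebra $\hat\ft$ of $\fg$, with root system $\Delta\subset\hat\ft$. A root $\rho$ has a root vector $E_\rho$ and a root subalgebra $\fs_\rho\cong su(2)$. For a subspace $E\subset\hat\ft$ containing $\hat\ft\cap\fm$, put
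\[\fg_E=E+\sum_{\rho\in\Delta\cap E}\fs_\rho,\qquad \fh_E=\fh\cap\fg_E.\]
Up to an ideal in the isotropy, this is the fixed pair of $\exp(\ft\cap E^\perp)$. So $(\fg_E,\fh_E)$ is admissible.

\subsection{Even dimension}

Here $\hat\ft=\ft$. Let $\alpha,\beta$ be independent roots which are not roots of $\fh$. If neither of $\alpha\pm\beta$ is a root, then $\alpha\perp\beta$, and root strings show that $\Delta\cap(\Z\alpha+\Z\beta)=\{\pm\alpha,\pm\beta\}$. The common kernel of the characters $\alpha,\beta$ then has the fixed pair of $S^2\times S^2$, contrary to Lemma \ref{obstruct}(1).

So one of $\alpha\pm\beta$ is always a root. This is Wallach's condition (A). The pairs satisfying it are the even dimensional pairs in (a) and those of the three Wallach spaces \cite{Wa} (see also \cite{XDHH}). For each Wallach space there is a plane $E$ such that $\Delta\cap E$ has type $A_2$ and contains no root of $\fh$; in $C_3$ and $F_4$, take an $A_2$ of short roots. So Lemma \ref{obstruct}(2) excludes these three.

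\subsection{Odd dimension: the roots of $\fh$}

Now $\hat\ft=\ft+\R z$ with $0\neq z\in\fm$. For a root $\gamma$ of $\fh$, let $\fh_\gamma\cong su(2)$ be its root subalgebra in $\fh$, and let $E=\R\gamma+\R z$. Then $\fh_E=\fh_\gamma$ and $\rk\fg_E=2$.

By \cite{Dy}, a subalgebra $su(2)$ of a compact algebra of rank two is conjugate to a root subalgebra, or is diagonal in $A_1\oplus A_1$, or is principal in $A_2$, $B_2$ or $G_2$, or is $so(3)\subset su(3)\subset G_2$. The rank two symmetric pair $(su(3),so(3))$ is not admissible, which excludes two of these.

For the principal subalgebra of $G_2$, the modules $\fh_E$ and $\fg_E/\fh_E$ have spins $1$ and $5$. The Klein four-group in $SO(3)$ fixes a subspace of dimension $(2l+1+3(-1)^l)/4$ in spin $l$. So its fixed pair is $(\R^2,0)$, which is not admissible.

Thus $\fh_\gamma$ is conjugate in $\fg_E$ to a root subalgebra, or is diagonal in $A_1\oplus A_1$, or is principal in $B_2$. In the last two cases $\gamma$ is neither parallel nor orthogonal to any root in $E$.

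\begin{lemma}
We have $\fm^T=\R z$.
\end{lemma}

\begin{proof}
Otherwise $\fm^T=\fs_\delta$ for a root $\delta\parallel z$. Each root $\gamma$ of $\fh$ is orthogonal to $\delta$, so $\fh_\gamma$ is conjugate to a root subalgebra. Using the Weyl group, we can write $\fh_\gamma=\Ad(x)\fs_\rho$, where $\rho\parallel\gamma$ and $x$ centralizes $\rho$. We may then take $x\in\exp\fs_\delta$. So $\fh_\gamma$ commutes with a line in $\fs_\delta$, and with all of $\fs_\delta$ unless $\rho+\delta\in\Delta$.

Since $\fm^H=0$, there are two roots $\gamma,\gamma'$ of the latter kind which give different lines. Then $\delta,\rho,\rho'$ are short roots in a factor of type $B_n$ or $F_4$, because in $C_n$ only one pair $\pm\rho$ is available. Their span $E$ has $\fg_E=so(7)$. Write $so(7)=\Lambda^2(\R^3\oplus P\oplus P')$ with planes $P,P'$, so that
\[\fh_\gamma=\Lambda^2(P+\R v),\qquad\fh_{\gamma'}=\Lambda^2(P'+\R v')\]
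for independent $v,v'\in\R^3$.

Root planes of $\fh$ are two dimensional, so $\fh\cap(P\wedge\R^3)=P\wedge v$, and likewise for $P'$. Bracketing with $P'\wedge v'$ now shows $\fh\cap(P\wedge P')=0$. As $[P\wedge v,P'\wedge v']=\langle v,v'\rangle P\wedge P'$, we get $v\perp v'$. Therefore $\fh_E=so(3)\oplus so(3)\subset so(6)\subset\fg_E$. But $(so(6),so(3)\oplus so(3))$ is symmetric of rank three, a contradiction.
\end{proof}

So no root is parallel to $z$, and each root $\gamma$ of $\fh$ is regular in $\fg_E$, $E=\R\gamma+\R z$. If $\fh_\gamma$ is conjugate to a root subalgebra, it is therefore normalized by $E$. Put $\Delta_0=\Delta\cap z^\perp$. Each root $\gamma$ of $\fh$ has one of three types:
\begin{itemize}
\item[(i)] $\gamma\in\Delta_0$ and $\fh_\gamma=\fs_\gamma$;
\item[(ii)] $\Delta\cap E$ has type $A_1\times A_1$ and $\fh_\gamma$ is diagonal;
\item[(iii)] $\Delta\cap E$ has type $B_2$ and $\fh_\gamma$ is principal.
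\end{itemize}
Since $H$ does not fix $z$, there is a root $\gamma$ of type (ii) or (iii), and we fix one. Its root vector is $aE_\alpha+bE_\beta$ with $ab\neq0$, where $\alpha,\beta$ are simple roots of $\Delta\cap E$. We may take $z=\alpha-\beta$. Neither $\alpha$ nor $\beta$ is orthogonal to $z$.

\begin{lemma}\label{rule}
Let $\rho\in\Delta_0$. Then $\fs_\rho\subset\fh$. Moreover, $\alpha+\rho\in\Delta$ if and only if $\beta+\rho\in\Delta$.
\end{lemma}

\begin{proof}
If $\fh$ has no root parallel to $\rho$, Lemma \ref{inherit} shows that $(\fs_\rho\oplus\R z,\R\rho)$ is admissible. This is the symmetric pair of $S^2\times\R$, a contradiction. So $\fh$ has a root parallel to $\rho$, which must have type (i).

If exactly one of $\alpha+\rho$ and $\beta+\rho$ is a root, then $[E_\rho,aE_\alpha+bE_\beta]\in\fh\otimes\C$ is a nonzero root vector for it. Bracketing with the complex conjugate puts this root in $\ft$. But it is not orthogonal to $z$.
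\end{proof}

In particular, a simple ideal containing neither $\alpha$ nor $\beta$ would lie in $\fh$. So $\fg$ has one or two simple ideals.

\subsection{Odd dimension: the case by case discussion}
\mbox{}

{\bf Case 1:} $\gamma$ has type (iii).

If $\fg=B_2$, we get Berger's pair $(sp(2),su(2))$. If $\fg$ is $B_n$ with $n\geq3$, or $F_4$, we may take $\alpha=e_1-e_2$ and $\beta=e_2$. Then $\rho=e_3$ violates Lemma \ref{rule}.

If $\fg=C_n$ with $n\geq3$, take $\alpha=e_1-e_2$ and $\beta=2e_2$, and pass to $\fg_E=C_3$. Two distinct roots differing by a multiple of $z=e_1-3e_2$ lie in $\R e_1+\R e_2$. So $\fh_E=\fh_\gamma\oplus\fs_{2e_3}$. Under the diagonal $su(2)$ of $\fh_E$, the algebra $\fg_E\otimes\C=S^2(\C^4\oplus\C^2)$ has spins $3,2,1,1,1$. The dihedral group of order six in $SO(3)$ fixes a line in spins $3$ and $2$, and nothing in spin $1$. Its fixed pair is $(\R^2,0)$, a contradiction.

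{\bf Case 2:} $\gamma$ has type (ii) and $\fg$ is simple.

We go through the planes of type $A_1\times A_1$, up to automorphisms of $\Delta$. There are none in $A_2$, $B_2$ and $G_2$. In $C_n$ we may take $\alpha=e_1+e_2$ and $\beta\in\{-e_3-e_4,-2e_3\}$, and $\rho=e_1-e_2$ violates Lemma \ref{rule}. For $(\alpha,\beta)=(e_1+e_2,-e_3)$ in $B_n$ with $n\geq4$ or in $F_4$, the root $\rho=e_4$ violates it. This is the only plane of this type in $F_4$.

Next consider the following possibilities.
\[
\begin{array}{l|l|l}
\fg&\alpha,\ \beta&\fh\\ \hline
su(4)&e_1-e_3,\ e_4-e_2&sp(2)\\
su(5)&e_1-e_3,\ e_4-e_2&sp(2)\oplus\R\\
su(6)&e_1-e_3,\ e_4-e_2&sp(2)\oplus su(2)\oplus\R\\
so(2n),\ n\geq4&e_1+e_2,\ e_2-e_1&so(2n-1)\\
so(7)&e_1+e_2,\ -e_3&G_2\\
so(n),\ 8\leq n\leq11&e_1+e_2,\ -e_3-e_4&spin(7)\oplus so(n-8)
\end{array}
\]
The last column is forced, for the following reason. In each row, any two distinct roots differing by a multiple of $z$ are moved to $\pm\{\alpha,\beta\}$ by the Weyl group of $\Delta_0$. So $\fh$ is generated by $\ft$, $\fh_\gamma$ and the $\fs_\rho$ with $\rho\in\Delta_0$. The group $\exp\R z$ fixes $\ft$ and these $\fs_\rho$, and is transitive on the possible diagonals $\fh_\gamma$. So $\fh$ is unique up to conjugation, and the listed subalgebra has the required data.

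The row $su(6)$ is not admissible. Let $S=SU(2)\subset Sp(2)\times SU(2)$ act on $\C^6=\C^2\otimes\C^3$. Then $\fg^S=su(3)$ and $\fh^S=so(2)\oplus\R$, and Lemma \ref{obstruct}(2) applies.

The pair $(so(11),spin(7)\oplus so(3))$ is not admissible either. The diagonal automorphisms of the octonions, together with $-1$, form a group $\Z_2^4\subset Spin(7)$. It acts on $\R^8$ by eight distinct characters $\chi_1,\ldots,\chi_8$, each nontrivial on $-1$. Let it act on $\R^3$ by $\chi_1,\chi_2,\chi_1\chi_2$. The resulting subgroup of $Spin(7)\times SO(3)$ has the fixed pair $(so(2)\oplus so(2),0)$.

All other pairs in the table belong to (a) or (d).

The planes not yet treated are those in $A_n$ with $n\geq6$, those in $E_6,E_7,E_8$, and that of $(e_1+e_2,-e_3-e_4)$ in $B_n$ or $D_n$ with $n\geq6$. Each lies in a subspace $E$ with $\fg_E=su(6)$. For $E_6,E_7,E_8$ this holds because the Weyl group is transitive on orthogonal pairs of roots. Then $(\fg_E,\fh_E)$ is the excluded third row.

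{\bf Case 3:} $\fg=\fg_1\oplus\fg_2$, with $\alpha$ a root of $\fg_1$ and $\beta$ a root of $\fg_2$.

The only pairs of distinct roots differing by a multiple of $z$ are $\pm\{\alpha,\beta\}$. By Lemma \ref{rule}, each $\fs_\rho$ with $\rho\in\Delta_0$ commutes with $\fs_\alpha$ and $\fs_\beta$. Hence
\[\fh=\fh_1\oplus\fh_2\oplus\fh_\gamma,\]
where $\fh_1\subset\fg_1$ and $\fh_2\subset\fg_2$ are the centralizers of $\fs_\alpha$ and $\fs_\beta$. It also follows that $\alpha$ is long unless $\fg_1=G_2$, and likewise for $\beta$. The pair $(\fg_1,\fs_\alpha\oplus\fh_1)$ is symmetric, as is its analogue in $\fg_2$. Let $\fp_1,\fp_2$ be their orthogonal complements. Then $\fm=\fv+\fp_1+\fp_2$, where $\fv$ is the complement of $\fh_\gamma$ in $\fs_\alpha\oplus\fs_\beta$.

Suppose $\fg_1$ is neither $su(n)$ nor $sp(n)$. Passing to a suitable $\fg_E$, we may assume that $\fg_1$ is $G_2$, $so(7)$ or $so(8)$, and $\fg_2=\fs_\beta$. In these three cases $\fp_1$ contains a Cartan subalgebra $\fa$ of $\fg_1$. In the simply connected group of $\fg_1$, the subgroup $S_0=\{x\in\exp\fa:x^2=1\}$ is fixed by the involution. So it lies in the connected subgroup with Lie algebra $\fs_\alpha\oplus\fh_1$.

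Each root of $\fg_1$ has an odd pairing with some coroot, so $\fg_1^{S_0}=\fa$. The projection of $\fh$ to $\fs_\alpha\oplus\fh_1$ is an isomorphism, and $\fs_\beta\cong\fs_\alpha$ as $\fh$-modules. So $S_0$ gives a subgroup of $\Ad(H)$ with the fixed pair $(\fa,0)$, a contradiction. The same argument applies to $\fg_2$.

Finally suppose that neither $\fg_j$ is $su(2)$ or $su(3)$. Then each $\fh_j$ contains the $su(2)$ of a second diagonal block. Let $S$ be generated by the diagonal of $\fh_\gamma$ and these two blocks. We have $\fv^S=0$, $\fp_1^S\neq0$ and $\fp_2^S\neq0$. So the fixed pair is symmetric and has an Abelian plane, a contradiction.

This leaves (c), and Theorem \ref{list} is proved. \qed

\section{Construction of the metrics}\label{sec-exist}

We now find a $G$-g.o.~metric with $K\geq0$ and (FP) for each pair in the list. For (a), the normal homogeneous Riemannian metric has positive curvature (\cite{Be}; see also the list in \cite[Section 1]{XZ}).

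\subsection{Navigation and the pairs in (b)}\label{sec-nav}

\begin{lemma}\label{nav}
Let $G/H$ have a $G$-g.o.~Riemannian metric. Suppose a central vector of $\fg$ generates a unit field $Z$, and all planes containing $Z$ have positive curvature. For $c<1$ close to $1$, navigation by $cZ$ gives a $G$-g.o.~Randers metric with (FP). It has $K\geq0$ if the Riemannian metric does.
\end{lemma}

\begin{proof}
The dual norm is $|\xi|+c\xi(Z)$. Since $Z$ comes from the center, \eqref{crit} gives the g.o.~property. The last claim follows from (F4).

Every plane contains an $F$-unit vector $y=u+cZ$ orthogonal to $Z$. Then $\langle u,Z\rangle=-c$, so $u$ is uniformly close to $-Z$. By compactness, all planes containing $u$ have positive sectional curvature. By (F4), all flags with pole $y$ have $K>0$.
\end{proof}

In (b), take the normal homogeneous metric with $|e|=1$ and $e\perp\fg'$. Then $\fm=\R(z+e)+[z,\fg']$. The field of $e$ is parallel to $z+e$ at $o$, and $\ad(z+e)$ is injective on $[z,\fg']$. So Lemma \ref{nav} applies.

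The lemma also applies to the standard metric on the Heisenberg group $N^{2n+1}$. This metric is naturally reductive for $U(n)\ltimes N^{2n+1}$, and planes containing the center have curvature $1/4$. This gives the non-compact examples mentioned after Theorem \ref{main1}.

\subsection{Cubic perturbations}

Let $\fg$ be compact. Let $\|\cdot\|$ be an $H$-invariant Euclidean norm on $\fh^\perp=\fm$, and $C$ an $H$-invariant cubic form with $\|\cdot\|$-gradient $q$. For small $\epsilon$,
\[L_\epsilon(\xi)=\tfrac12\|\xi\|^2+\epsilon\,C(\xi)/\|\xi\|\]
defines an invariant Finsler metric $F_\epsilon$, with curvature function $\kappa_\epsilon$.

\begin{lemma}\label{cubic}
Let $\mathcal A$ be a closed set of Abelian planes in $\fm$. Suppose that:
\begin{enumerate}
\item for all small $\epsilon$ and all independent $\xi,\eta$, we have $\kappa_\epsilon(\xi,\eta)\geq0$, with equality only if $\mathrm{span}\{\xi,\eta\}\in\mathcal A$;
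\item along the unit circle $y(s)$ of each plane in $\mathcal A$, parametrized by arc length, $B=[q(y),y']+[y,q(y)']$ is not identically zero.
\end{enumerate}
Then $F_\epsilon$ has $K\geq0$ and satisfies (FP) for all small $\epsilon\neq0$.
\end{lemma}

\begin{proof}
Use $\|\cdot\|$ to identify vectors and covectors, and put $\psi=C/\|\cdot\|$. Suppose that for a sequence $0\neq\epsilon\to0$ there are planes $\bP_\epsilon$ in which all flags have zero curvature. We may assume that they converge to a plane $\bP$, together with their parametrized unit circles $y(s)$. The covector of $y(s)$ is
\[\xi(s)=y(s)-\epsilon\nabla\psi(y(s))+O(\epsilon^2)\quad\text{in }C^1,\]
and $\kappa_\epsilon(\xi,\xi')=0$. By (1), $\bP\in\mathcal A$ and
\[0=[\xi,\xi']=[y,y']-\epsilon\big([\nabla\psi(y),y']+[y,\nabla\psi(y)']\big)+O(\epsilon^2).\]
The term $[y,y']$ is constant in $s$. Since $\nabla\psi$ is even, the expression in parentheses changes sign under $s\mapsto s+\pi$. So it is $O(\epsilon)$, and it vanishes on $\bP$. On the unit sphere $\nabla\psi(y)=q(y)-C(y)y$. As $\bP$ is Abelian, we get $B\equiv0$ on $\bP$, contrary to (2).
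\end{proof}

\subsection{The pairs in (c)}

\begin{lemma}\label{normal}
Let $\tilde L$ be half the square of an $\Ad(G)$-invariant Minkowski norm on $\fg^*=\fg$, and $L=\tilde L|_\fm$. Then the metric defined by $L$ is $G$-g.o., $\kappa\geq0$, and $\kappa(\xi,\eta)=0$ implies $[\xi,\eta]=0$.
\end{lemma}

\begin{proof}
Put $\tilde y=d\tilde L(\xi)$ and $\tilde w=d^2\tilde L(\xi)\eta$. The Legendre map is an equivariant bijection, so $\tilde y$ and $\xi$ have the same centralizer. In particular $[\tilde y,\xi]=0$, which gives \eqref{crit}. Differentiating in the direction $\eta$ gives $[\tilde w,\xi]+[\tilde y,\eta]=0$.

By (F2) for $G\to G/H$, we have $4\kappa(\xi,\eta)\geq g_{\tilde y}([\tilde y,\tilde w],[\tilde y,\tilde w])$. If $\kappa(\xi,\eta)=0$, we obtain in turn $[\tilde y,\tilde w]=0$, $[\xi,\tilde w]=0$, $[\tilde y,\eta]=0$ and $[\xi,\eta]=0$.
\end{proof}

View $sp(n)$ inside $su(2n)$, and use $\langle X,Y\rangle=-\tr XY$ on both factors. Let $\|\cdot\|$ be the resulting norm. An element $y\in\fm$ is a pair
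\[X_1=\begin{pmatrix}V&U_1\\-U_1^*&0\end{pmatrix},\qquad X_2=\begin{pmatrix}-V&U_2\\-U_2^*&0\end{pmatrix},\qquad V\in su(2).\]
Here $U_1$ has two rows, and $U_2\in\C^2$ is a column, absent if $\fg_2=su(2)$. We identify $su(2)$ with the imaginary quaternions. Let $\mu(U)\in su(2)$ be the traceless part of $iUU^*$. If $\fg_1=sp(n)$, then $\mu(U_1)=0$ always. Put
\[C=\tfrac i3(2\tr X_1^3-\tr X_2^3)=\langle V,w\rangle,\qquad w=2\mu(U_1)+\mu(U_2).\]
The first expression is an invariant polynomial on $\fg$. By Lemma \ref{normal}, $F_\epsilon$ is $G$-g.o., and Lemma \ref{cubic}(1) holds for the set $\mathcal A$ of all Abelian planes in $\fm$. It remains to check (2) on an Abelian plane $\bP$.

Two elements $y,y'\in\fm$ commute if and only if, for $j=1,2$,
\begin{equation}\label{comm}
[V,V']=U_jU_j'^*-U_j'U_j^*,\qquad VU_j'=V'U_j,\qquad U_j^*U_j'=U_j'^*U_j.
\end{equation}
If $V\neq0$ and $V'=0$, this gives $y'=0$. So the map $y\mapsto V$ has rank $0$ or $2$ on $\bP$.

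{\bf Case 1:} $V=0$ on $\bP$.

Here $q(y)$ has $V$-component $w/2$ and no other component. Suppose $B\equiv0$, which means $wU_j'=w'U_j$ along the circle. At a point with $w\neq0$, write $w^{-1}w'=a_0+a_1$ with $a_0\in\R$ and $a_1\in su(2)$. The first equation in \eqref{comm} gives $a_1U_jU_j^*+U_jU_j^*a_1=0$. Multiplying by $a_1$ and taking the trace shows $a_1=0$. Then $y'=a_0y$, which is absurd. So $w\equiv0$ on $\bP$.

By \eqref{comm}, the columns $U_2$ of any two elements of $\bP$ are dependent over $\R$. So some $0\neq y\in\bP$ has $U_2=0$. Then $\mu(U_1)=0$, and we may normalize $U_1U_1^*=I$. Take $0\neq y'\in\bP$ orthogonal to $y$. The matrix $U_1U_1'^*$ is Hermitian by \eqref{comm}, scalar by polarizing $w=0$, and zero by orthogonality. Hence
\[U_1'=U_1U_1^*U_1'=U_1U_1'^*U_1=0.\]
Now $w(y')=0$ gives $\mu(U_2')=0$. Since $U_2'$ is a column, it vanishes. So $y'=0$, a contradiction.

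{\bf Case 2:} $y\mapsto V$ is injective on $\bP$.

Choose a basis $y,y'$ with $V=\sigma_1$ and $V'=\sigma_2$, where $\sigma_1$, $\sigma_2$ and $\sigma_3=\sigma_1\sigma_2$ are orthogonal unit imaginary quaternions. Then \eqref{comm} becomes
\[U_j'=-\sigma_3U_j,\qquad U_jU_j^*\sigma_3+\sigma_3U_jU_j^*=2\sigma_3,\qquad U_j^*\sigma_3U_j=0.\]
The second equation gives $\tr U_jU_j^*=2$ and $\mu(U_j)\perp\sigma_3$. The third shows that $U_j$ has rank one. So both $\mu(U_j)$ are unit quaternions orthogonal to $\sigma_3$. In particular, $\fg_1=su(n)$ and $\fg_2=su(3)$.

The vectors $y,y'$ are orthogonal and of equal length. Along the circle $y\cos s+y'\sin s$ we have
\[V(s)=\sigma_1\cos s+\sigma_2\sin s,\qquad U_j(s)=e^{-s\sigma_3}U_j.\]
The gradient of $C$ in $\fg$ is $(-2iX_1^2,iX_2^2)$ modulo scalar matrices, and it commutes with $\bP$. If $r$ is its $\fh$-component, then $-B=[r,y']+[y,r']$. The $\Delta su(2)$-part of $r$ is $(\nu,\nu)$, where
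\[\nu=\mu(U_1)-\tfrac12\mu(U_2)\neq0.\]
In the plane $\sigma_3^\perp$, $V$ rotates with angular speed $1$ and $\nu$ with angular speed $-2$. So the component of $-B$ in the first $su(2)$ is
\[[\nu,V']+[V,\nu']=-[\nu,V'],\]
which is not identically zero. This settles (c).

\subsection{The pair in (d)}

Put $\fk=so(8)\oplus so(2)$, with corresponding subgroup $K$. Then $\fm=\fv+\fp$, where $\fv$ is the complement of $spin(7)$ in $so(8)$ and $\fp=\R^8\otimes\R^2$. The space $\fv$ acts on $\R^8$ by Clifford multiplication. So its nonzero elements are invertible, and $\fv e=e^\perp$ for $0\neq e\in\R^8$.

For an oriented orthonormal basis $f_1,f_2$ of $\R^2$, write $\xi=v+u$ with $u=u_1\otimes f_1+u_2\otimes f_2$. Define
\[\|\xi\|^2=|u|^2+2|v|^2,\qquad C(\xi)=(vu_1,u_2)_{\R^8}.\]
Both are independent of the basis and $H$-invariant.

The pair is spherical \cite{Kr}, so its invariant differential operators commute. Taking symbols, the $G$-invariant fiberwise polynomials on $T^*(G/H)$ Poisson commute. They separate the $G$-orbits, and $L_\epsilon$ is a function of two of them. So the geodesic flow preserves each $G$-orbit. Since it commutes with $G$, the metric $F_\epsilon$ is $G$-g.o.

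Let $\mathcal A$ be the set of Abelian planes in $\fp$. They form one $K$-orbit, and each has the form $\fa=\mathrm{span}\{e_1\otimes f_1,e_2\otimes f_2\}$ with orthonormal $e_1,e_2$. The orthonormal pairs spanning these planes form a compact submanifold $\mathcal Z$ of the Stiefel manifold of orthonormal pairs in $\fm$. We regard $\kappa_\epsilon$ as a function on that Stiefel manifold.

{\bf Claim 1:} $\kappa_0\geq c\,\mathrm{dist}(\cdot,\mathcal Z)^2$ for some $c>0$.

The metric $F_0$ is a Cheeger deformation \cite{Ch}. It is the image of the bi-invariant metric on $G\times K$ under $(g,k)\mapsto gk^{-1}H$. By (F2),
\[4\kappa_0(\xi,\eta)\geq|[\xi,\eta]|^2+|[\xi_\fv,\eta_\fv]|^2.\]
Suppose the right side vanishes. The symmetric pair $(so(8),spin(7))$ has rank one, so after a change of basis $\eta\in\fp$. Then $[\xi_\fv,\eta]=0$, so $\xi_\fv=0$. Thus the right side vanishes exactly on $\mathcal Z$.

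It remains to see that the kernel of the derivative of $[\xi,\eta]$ along $\mathcal Z$ is tangent to $\mathcal Z$. Let $\phi:\fa\to\fm\cap\fa^\perp$ be linear, with $[\phi\xi,\eta]+[\xi,\phi\eta]=0$ on $\fa$. For the basis $e_1\otimes f_1,e_2\otimes f_2$, the $\fp$-component of this equation reads $ve_2\otimes f_2=v'e_1\otimes f_1$, where $v,v'$ are the $\fv$-parts of the two values of $\phi$. So $v=v'=0$.

Now take $\xi\in\fa$ regular, so that $\fp\cap\fa^\perp=[\fk,\xi]$. After subtracting an infinitesimal $K$-conjugation, we have $\phi\xi=0$. Then $[\xi,\phi\eta]=0$, so $\phi\eta=0$. This proves Claim 1.

{\bf Claim 2:} For all small $\epsilon$, $\kappa_\epsilon$ and its differential vanish on $\mathcal Z$.

Fix $\fa$ as above, and define $0\neq z\in\fv$ by $\langle z,v\rangle=(ve_1,e_2)$. At $\xi=x_1e_1\otimes f_1+x_2e_2\otimes f_2$ we have, in $\fg/\fh=\fm$,
\[dC(\xi)=x_1x_2z,\qquad dL_\epsilon(\xi)=\xi+\epsilon x_1x_2z/\|\xi\|.\]
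The group $Spin(7)$ is transitive on orthonormal pairs in $\R^8$. So there is $Z\in so(8)$ with $Ze_1=Ze_2=0$ and $Z-z\in spin(7)$. It commutes with $\fa$. By \eqref{crit}, $X(\xi)=\xi+\epsilon x_1x_2Z/\|\xi\|$ is a geodesic vector for $\xi$, and all these vectors commute.

Let $\eta\in\fa$, $y=dL_\epsilon(\xi)$ and $w=d^2L_\epsilon(\xi)\eta\in\fa+\R z$. The Killing field of $dX(\xi)\eta$ restricts to a Jacobi field $J$ along $\exp(tX(\xi))o$, with $J(0)=w$. The variation $\exp(tX(\xi+s\eta))o$ shows that $tJ$ is a Jacobi field too. Hence $J$ is parallel and $R_yw=0$. So the function
\[f(\xi,w)=g_y(R_yw,w),\qquad y=dL_\epsilon(\xi),\]
defined on $(\fm\setminus0)\times\fm$, vanishes at our point $(\xi,w)$, and so does its derivative in $w$.

By continuity we may assume $x_1x_2(x_1^2-x_2^2)\neq0$. Then the differentials at $\xi$ of $|u|^2$, $|u_1\wedge u_2|^2$ and $C$ span $\fa+\R z$. So $w=dI(\xi)$ for an $H$-invariant polynomial $I$.

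The Hamiltonian flow of $I$ commutes with the geodesic flow and with $G$. Along the geodesic of an arbitrary covector $\zeta$, it therefore gives a Jacobi field $J_\zeta$ with $J_\zeta(0)=dI(\zeta)$. This field is invariant under the one-parameter group translating the geodesic, so it has constant length. The Jacobi equation gives
\[f(\zeta,dI(\zeta))=|J_\zeta'(0)|^2\geq0\quad\text{for all }\zeta\neq0.\]
This function of $\zeta$ has a minimum at $\xi$. So the derivative of $f$ in its first variable also vanishes at $(\xi,w)$. This proves Claim 2.

The difference $\kappa_\epsilon-\kappa_0$ is $O(\epsilon)$ in $C^2$. By Claim 2 and Taylor's formula, $|\kappa_\epsilon-\kappa_0|\leq c'|\epsilon|\,\mathrm{dist}(\cdot,\mathcal Z)^2$. With Claim 1, this gives Lemma \ref{cubic}(1).

On the unit circle of $\fa$, $q(y(s))$ is a nonzero constant multiple of $z\sin2s$. So $B(0)$ is a nonzero multiple of $[e_1\otimes f_1,z]\neq0$. This gives Lemma \ref{cubic}(2) and settles (d).

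\section{Proofs of Theorems \ref{main1} and \ref{main2}}

We begin with an observation. Let $(\fg,\fh)$ be admissible with $\fg$ compact and $\dim\fm>1$. By Lemma \ref{contact}, no nonzero character of $\fg$ vanishes on $\fh$. So $[\fg,\fg]+\fh=\fg$, and a compact semi-simple group acts transitively. Hence the coset space is compact and has finite fundamental group.

\begin{proof}[Proof of Theorem \ref{main2}]
Clearly (1) implies (2). Theorem \ref{compact} and the observation show that (2) implies (3). Under (3) the group $G$ is compact, so Theorem \ref{list} gives (4). Section \ref{sec-exist} shows that (4) implies (1).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}]
Let $G$ be the connected isometry group and $H$ its compact isotropy subgroup. The pair $(\fg,\fh)$ is admissible. The algebra $\fg$ is compact, by Theorem \ref{compact} or because $M$ is compact. By the observation, $M$ is compact and $\pi_1(M)$ is finite. The universal cover is then a compact g.o.~space with (FP). It is saturated with respect to its own connected isometry group, so Theorem \ref{main2} applies.

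Lemma \ref{obstruct}(3) gives $\rk\fg\leq\rk\fh+1$. The difference of the ranks does not increase on passing to a transitive subgroup \cite[Section 5.3]{Xu}, which gives the last statement.
\end{proof}

The simply connected even dimensional spaces in the list are spheres and projective spaces. So we obtain the following sharpening of \cite[Corollary 5.5]{Xu}, which needs no assumption $K\geq0$.

\begin{corollary}
The universal cover of a connected even dimensional g.o.~Finsler space with the (FP) condition is diffeomorphic to a compact rank one symmetric space. In particular, $SU(3)/T^2$, $Sp(3)/Sp(1)^3$ and $F_4/Spin(8)$ admit no g.o.~Finsler metric with the (FP) condition, and hence none with positive flag curvature.
\end{corollary}

\begin{thebibliography}{99}

\bibitem{AD} J.C. \'Alvarez Paiva and C.E. Dur\'an, Isometric submersions of Finsler manifolds, Proc. Amer. Math. Soc. 129 (2001), 2409--2417.

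\bibitem{BCS} D. Bao, S.S. Chern and Z. Shen, An Introduction to Riemann--Finsler Geometry, Springer, 2000.

\bibitem{BB} L. B\'erard-Bergery, Les vari\'et\'es riemanniennes homog\`enes simplement connexes de dimension impaire \`a courbure strictement positive, J. Math. Pures Appl. 55 (1976), 47--67.

\bibitem{Be} M. Berger, Les vari\'et\'es riemanniennes homog\`enes normales simplement connexes \`a courbure strictement positive, Ann. Scuola Norm. Sup. Pisa 15 (1961), 179--246.

\bibitem{BW} W.M. Boothby and H.C. Wang, On contact manifolds, Ann. of Math. 68 (1958), 721--734.

\bibitem{Ch} J. Cheeger, Some examples of manifolds of nonnegative curvature, J. Differential Geom. 8 (1973), 623--628.

\bibitem{Dy} E.B. Dynkin, Semisimple subalgebras of semisimple Lie algebras, Amer. Math. Soc. Transl. Ser. 2, 6 (1957), 111--244.

\bibitem{HM} L. Huang and X. Mo, On the flag curvature of a class of Finsler metrics produced by the navigation problem, Pacific J. Math. 277 (2015), 149--168.

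\bibitem{KV} O. Kowalski and L. Vanhecke, Riemannian manifolds with homogeneous geodesics, Boll. Un. Mat. Ital. B (7) 5 (1991), 189--246.

\bibitem{Kr} M. Kr\"amer, Sph\"arische Untergruppen in kompakten zusammenh\"angenden Liegruppen, Compositio Math. 38 (1979), 129--153.

\bibitem{Mo} G.D. Mostow, Fully reducible subgroups of algebraic groups, Amer. J. Math. 78 (1956), 200--221.

\bibitem{Sh} Z. Shen, Lectures on Finsler Geometry, World Scientific, 2001.

\bibitem{Wa} N.R. Wallach, Compact homogeneous Riemannian manifolds with strictly positive curvature, Ann. of Math. 96 (1972), 277--295.

\bibitem{Wi} B. Wilking, The normal homogeneous space $(SU(3)\times SO(3))/U^\bullet(2)$ has positive sectional curvature, Proc. Amer. Math. Soc. 127 (1999), 1191--1194.

\bibitem{WZ} B. Wilking and W. Ziller, Revisiting homogeneous spaces with positive curvature, J. Reine Angew. Math. 738 (2018), 313--328.

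\bibitem{Xu} M. Xu, Geodesic orbit Finsler spaces with $K\geq0$ and the (FP) condition, Adv. Geom. 21 (2021), no. 4. Statement numbers refer to arXiv:1907.05985.

\bibitem{XD1} M. Xu and S. Deng, Normal homogeneous Finsler spaces, arXiv:1411.3053.

\bibitem{XD2} M. Xu and S. Deng, Homogeneous Finsler spaces and the flag-wise positively curved condition, arXiv:1604.07695.

\bibitem{XDHH} M. Xu, S. Deng, L. Huang and Z. Hu, Even dimensional homogeneous Finsler spaces with positive flag curvature, arXiv:1407.3582.

\bibitem{XZ} M. Xu and L. Zhang, $\delta$-homogeneity in Finsler geometry and the positive curvature problem, Osaka J. Math. 55 (2018), 177--194.

\bibitem{YD} Z. Yan and S. Deng, Finsler spaces whose geodesics are orbits, Differential Geom. Appl. 36 (2014), 1--23.

\end{thebibliography}
\end{document}
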